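\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}
\title{Component-wise ruin of correlated Brownian motions in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $W_1,\dots,W_d$ be standard Brownian motions with an arbitrary correlation matrix, and let
$$\pi=\PP\Big\{\sup_{0\le t\le T}\big(W_i(t)-c_it\big)>u_i\ \text{ for all } i\le d\Big\},\qquad u_i>0,\ c_i\ge0,\ T\le\infty,$$
be the probability that all $d$ portfolios are ruined, each at its own time. This paper determines how accurately $\pi$ can be described by a tractable expression when $d$ is large. If every individual ruin probability is at most $1/(8d)$, then $-\log\pi$ lies between $S/C$ and $C(\log 2d)^2S$, where $S$ is the value of an explicit semidefinite program and $C$ is an absolute constant. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time method improves the order $(\log d)^2$, even when all correlations are polynomially small. For fractional Brownian motions with Hurst index $H$ the threshold is $(\log d)^{1+2H}$. The same proofs show that the approximation threshold of the travelling salesman problem for $d$ hyperplanes, in unrestricted dimension, has order $\log d$.

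\section{Introduction}

Take $d$ insurance portfolios with surplus processes $u_i+c_it-W_i(t)$, $t\ge0$. Here $u_i>0$ is the initial capital, $c_i$ is the premium rate, and the accumulated claims are
\begin{equation}\label{model}
W_i(t)=\nu_i\cdot B(t),\qquad i=1,\dots,d,
\end{equation}
with $B$ a standard Brownian motion in $\R^r$ and $\nu_1,\dots,\nu_d$ unit vectors. The correlation matrix is $\Sigma=(\nu_i\cdot\nu_j)$. The component-wise ruin probability with horizon $T\in(0,\infty]$ is
$$\pi=\PP\Big\{\sup_{0\le t\le T}\big(W_i(t)-c_it\big)>u_i,\ i=1,\dots,d\Big\}.$$

For $d=2$ it can be written as a series of Bessel integrals \cite{HKR}, from which little can be read off. D\c{e}bicki, Hashorva and Krystecki \cite{DHK} therefore asked for a tractable description. For positive correlation they compared $\pi$ with the tail of the terminal values, and for every correlation they found its exact asymptotics. The case $d=2$, $T=\infty$ is treated in \cite{DJR19,DJR20}. These asymptotic results start by solving, case by case, the two-layer problem
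\begin{equation}\label{twolayer}
J=\frac12\,\inf_{t_1,\dots,t_d\in(0,T]}\ \ \min_{y_i\ge u_i+c_it_i,\ i\le d}\ y^\top\Sigma_{t_1,\dots,t_d}^{-1}\,y,
\end{equation}
where $\Sigma_{t_1,\dots,t_d}$ is the covariance matrix of $(W_i(t_i))_{i\le d}$. Its value is the logarithmic decay rate of $\pi$, see \cite{DKMR}. For simultaneous ruin there is only one time variable, and any dimension can be handled \cite{DHJR,DHW}. In \eqref{twolayer} one must also choose the order of the $d$ ruins, and the problem is not convex.

On a finite horizon this difficulty is absent when no correlation is negative. Write $\Psi(x)=\PP\{N(0,1)>x\}$ and $p=\PP\{W_i(T)-c_iT>u_i,\ i\le d\}$. The bound of \cite[Thm 1.1]{DHK} then has the following counterpart.

\begin{theo}\label{T1}
If $T<\infty$ and all entries of $\Sigma$ are non-negative, then for all $u_i>0$ and $c_i\in\R$
$$p\le\pi\le p\,\prod_{i=1}^d\frac1{\Psi(\max(0,c_i)\sqrt T)}.$$
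\end{theo}

For $c=0$ the constant is $2^d$. It is attained by independent portfolios, and $J$ is the value of a convex quadratic program. The proof combines the stopping argument used for simultaneous ruin, see \cite{DHM}, with Slepian's inequality. To my recollection Krystecki has also obtained bounds in dimension $d$ under positivity assumptions, and no priority is claimed for Theorem \ref{T1}.

The subject of this paper is the general case. Is there a tractable expression that describes $\pi$ for every correlation matrix and any number of portfolios? The answer has two matching halves. One semidefinite program determines $\log\pi$ up to a factor of order $(\log d)^2$ (Theorem \ref{T2}). Under a standard complexity assumption, nothing computable in polynomial time does better (Theorem \ref{T3}). In particular, \eqref{twolayer} has no efficiently computable solution in general dimension, not even up to a constant factor, and arbitrarily weak negative correlations are enough to cause this.

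Several ideas are borrowed. The semidefinite program and its Gaussian rounding are known from beamforming \cite{LSTZ} and from the furthest hyperplane problem \cite{KLLSW}, where a single point is sought rather than a path. The example in Theorem \ref{T3}(iii) is a discrete form of the fact that a curve meeting all tangent hyperplanes of the unit sphere of $\R^r$ has length at least of order $r^{3/2}$, see \cite{GW} for an argument due to Nazarov. The reduction follows the scheme of those for set cover \cite{LY,Feige}. Its main new ingredient, Lemma \ref{L5}, joins the partial colouring method \cite{Beck,Spencer} with the link between small balls and entropy \cite{KL}.

The results are stated in Section \ref{s.main} and proved in Section \ref{s.proofs}. The proofs of the lemmas are collected in the Appendix.

\section{Main Results}\label{s.main}

From now on the coordinates of $B$ in \eqref{model} are independent standard fractional Brownian motions with Hurst index $H$. Two settings are treated together:
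\begin{itemize}
\item[(B)] $H=1/2$, $T\in(0,\infty]$ and $c_i\ge0$, with all $c_i>0$ if $T=\infty$;
\item[(F)] $H\in(0,1)$, $T=1$ and all $c_i=0$.
\end{itemize}
The letter $C$ denotes positive constants that depend only on $H$ and may change from line to line. In setting (B) they are absolute.

Let $\HH$ be the Cameron--Martin space of $B$, with norm $\|\cdot\|$. In setting (B) it consists of the paths $h:[0,\infty)\to\R^r$ with $h(0)=0$ and $\|h\|^2=\int_0^\infty|h'|^2<\infty$. Say that $h$ \emph{reaches} $i$ if $\nu_i\cdot h(t)\ge u_i+c_it$ for some $t\le T$, and put
$$J=\inf\big\{\|h\|^2/2:\ h\in\HH\text{ reaches every }i\big\}.$$
For non-singular $\Sigma$ this agrees with \eqref{twolayer}.

\subsection{Bounds for arbitrary correlations}
Define
$$t_i=\min(T,u_i/c_i),\qquad x_i=\frac{u_i+c_it_i}{\sqrt{t_i}},\qquad x_*=\min_{i\le d}x_i,\qquad \Gamma_{ij}=\Sigma_{ij}\frac{\min(t_i,t_j)}{\sqrt{t_it_j}},$$
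with $u_i/0=\infty$. Thus $t_i$ is the most dangerous time for portfolio $i$ on its own, $x_i$ is its standardised barrier at that time, and $\Gamma$ is the correlation matrix of $(W_i(t_i))_{i\le d}$. In setting (F) we have simply $x=u$ and $\Gamma=\Sigma$. Choose vectors $\varphi_1,\dots,\varphi_d$ with Gram matrix $\Gamma$ and set
\begin{equation}\label{S}
S=\min\big\{\tr X:\ X\succeq0,\ \langle\varphi_i,X\varphi_i\rangle\ge x_i^2\text{ for all }i\big\}.
\end{equation}
Compressing $X$ to the span of the $\varphi_i$ shows that the choice of the vectors, and of the Hilbert space containing them, is immaterial. If $\Gamma$ is invertible, then
$$S=\min\big\{\tr(\Gamma^{-1}Q):\ Q\succeq0,\ Q_{ii}\ge x_i^2\text{ for all }i\big\}.$$
This is the familiar quadratic program $\min_{y\ge x}y^\top\Gamma^{-1}y$ with $yy^\top$ replaced by a general matrix $Q$. We have $\max_ix_i^2\le S\le\sum_ix_i^2$, and $S$ can be computed to any fixed relative accuracy in polynomial time.

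\begin{theo}\label{T2}
In setting (B) or (F) the following hold for all $d$, $\Sigma$ and $u$.

(i) $S/C\le J\le C(\log 2d)^{1+2H}S$.

(ii) If $x_*\ge1$, then $\pi\le e^{-S/C}$. Moreover, for $m=0,\dots,d-1$ and $\ell=\log\frac{2d}{m+1}$,
$$\PP\{\text{at most $m$ portfolios escape ruin}\}\ge\exp\Big(-C\big(1+\ell/x_*^2\big)\,\ell^{\,1+2H}S\Big).$$

(iii) With $\theta=C\sqrt{\log 2d}/x_*$,
$$\max(0,1-\theta)^2J\le-\log\pi\le(1+\theta)^2J+\log2.$$
\end{theo}

Portfolio $i$ is ruined with probability at least $\Psi(x_i)$. So if each individual ruin probability is at most $1/(8d)$, then $x_*\ge1$ and $\log 2d\le Cx_*^2$, and (ii) with $m=0$ gives
\begin{equation}\label{main}
S/C\ \le\ -\log\pi\ \le\ C(\log 2d)^{1+2H}\,S.
\end{equation}
For $m=\lfloor\varepsilon d\rfloor$ the factor in (ii) does not depend on $d$. The logarithm in \eqref{main} is thus the price of ruining the last few portfolios.

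\subsection{Optimality of the bounds}
An algorithm \emph{approximates} a positive quantity $I$ within a factor $\kappa$ if it returns a number in $[I,\kappa I]$. A randomised algorithm has to do so with probability at least $2/3$. The input is a correlation matrix with rational entries.

\begin{theo}\label{T3}
Consider setting (F) with a rational $H$ and equal capitals. There is $\delta=\delta(H)>0$ such that the following hold.

(i) Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomised polynomial-time algorithm approximates $J$ within a factor $\delta(\log d)^{1+2H}$ for all large $d$. This remains true if $\Sigma$ is required to be non-singular with $|\Sigma_{ij}|\le d^{-\delta}$ for $i\ne j$. The same holds for $-\log\pi$ with $u_i=\lceil C\sqrt{\log2d}\,\rceil$, and, when $H=1/2$, for the infinite horizon with $c_i=u_i$.

(ii) Approximating $J$ within any constant factor is NP-hard.

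(iii) For infinitely many $d$ there is a correlation matrix with $J\ge\delta(\log d)^{1+2H}S$.
\end{theo}

So \eqref{main} has the best order that polynomial time allows. Since randomised algorithms are covered, the limitation applies also to importance sampling and to every other Monte Carlo scheme. Part (iii) needs no complexity assumption.

\subsection{Tours through hyperplanes}
For $H=1/2$, $T=1$ and $c=0$, the number $\sqrt{2J}$ is the length of the shortest path from the origin that meets the hyperplanes $\{\nu_i\cdot y=u_i\}$. Finding the shortest closed curve that meets $d$ given hyperplanes of $\R^r$ is the travelling salesman problem with hyperplane neighbourhoods. For fixed $r$, an approximation with ratio exponential in $r$ is given in \cite{DT} and an approximation scheme in \cite{AFHS}. When $r$ is part of the input, I know of no earlier logarithmic guarantee or hardness result.

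\begin{korr}\label{K1}
Let $r$ be part of the input. A tour through $d$ given hyperplanes of $\R^r$ that is optimal up to a factor $O(\log d)$ can be found in randomised polynomial time. For some $\delta>0$, the factor $\delta\log d$ cannot be achieved in randomised polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{korr}

\section{Proofs}\label{s.proofs}

\subsection{Proof of Theorem \ref{T1}}
Only the upper bound needs proof. Put $W_i^*(t)=W_i(t)-c_it$ and $\kappa_i=\Psi(\max(0,c_i)\sqrt T)$. For $I\subset\{1,\dots,d\}$, $0<s\le T$ and $y\in\R^d$ let
$$\pi_I(s,y)=\PP\Big\{\sup_{t\le s}W_i^*(t)>y_i,\ i\in I\Big\},\qquad p_I(s,y)=\PP\{W_i^*(s)>y_i,\ i\in I\},\qquad \kappa_I=\prod_{i\in I}\kappa_i.$$
If $i\in I$ and $y_i\le0$, Slepian's inequality gives
\begin{equation}\label{slep}
p_I(s,y)\ge\PP\{W_i^*(s)>0\}\,p_{I\setminus\{i\}}(s,y)\ge\kappa_i\,p_{I\setminus\{i\}}(s,y).
\end{equation}
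We show $\kappa_I\pi_I\le p_I$ by induction on $|I|$, the empty set being trivial. Let $\tau$ be the first time at which $W_i^*\ge y_i$ for some $i\in I$, and let $\iota$ be the least such index. The strong Markov property, the induction hypothesis and \eqref{slep} yield
\begin{align*}
\kappa_I\pi_I(s,y)&\le\EE\big[\kappa_I\,\pi_{I\setminus\{\iota\}}(s-\tau,y-W^*(\tau));\ \tau<s\big]\\
&\le\EE\big[p_I(s-\tau,y-W^*(\tau));\ \tau<s\big]\le p_I(s,y).
\end{align*}
\QED

\subsection{Proof of Theorem \ref{T2}}
Three standard facts on Gaussian measures are used.
\begin{itemize}
\item[(G1)] If $A$ is a symmetric Borel set of paths and $h\in\HH$, then $\PP\{B\in A+h\}\ge e^{-\|h\|^2/2}\PP\{B\in A\}$. This follows from the Cameron--Martin formula and Jensen's inequality.
\item[(G2)] If $\PP\{B\in A\}\ge1/2$, then an event disjoint from $A+\{h:\|h\|\le\rho\}$ has probability at most $\Psi(\rho)$, see \cite{Borell}.
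\item[(G3)] For an event of probability $\pi>0$ there is a random $h\in\HH$, defined jointly with $B$, such that $B+h$ has the law of $B$ conditioned on that event and $\EE\|h\|^2\le-2\log\pi$. This is Talagrand's transport inequality \cite{Tal,FU}.
\end{itemize}
Set
$$Y_i=\sup_{t\le T}\frac{|W_i(t)|}{u_i+c_it},\qquad N_i(h)=x_i\sup_{t\le T}\frac{|\nu_i\cdot h(t)|}{u_i+c_it}.$$
The first lemma controls the noise. The other two turn a path into a feasible point of \eqref{S}, and conversely.

\begin{lem}\label{L1}
For $\lambda>0$ we have $\PP\{Y_i\ge\lambda\}\le Ce^{-\lambda^2x_i^2/8}$. If $x_i\ge1$, then $\PP\{Y_i\le1/2\}\ge1/C$.
\end{lem}

\begin{lem}\label{L2}
For a suitable choice of the $\varphi_i$ there are positive operators $X_h$, depending continuously on $h\in\HH$, with $\tr X_h\le2\|h\|^2$ and $\langle\varphi_i,X_h\varphi_i\rangle\ge N_i(h)^2/48$ for all $i$.
\end{lem}

\begin{lem}\label{L3}
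For every integer $k\ge1$ there is a random $h\in\HH$ with $\EE\|h\|^2\le Ck^{1+2H}S$ that reaches each given $i$ with probability at least $1-0.7^k$.
\end{lem}

\underline{Lower bounds in terms of $S$.} If $h$ reaches every $i$, then $N_i(h)\ge x_i$, so $48X_h$ is feasible in \eqref{S}. Hence $S\le192J$.

Now let $x_*\ge1$ and take $h$ from (G3) for the event that all portfolios are ruined. Almost surely $B+h$ ruins all of them, so $Y_i\le1/2$ forces $N_i(h)\ge x_i/2$. By Lemma \ref{L1}, $\EE N_i(h)^2\ge x_i^2/C$. Therefore $C\,\EE X_h$ is feasible in \eqref{S}, and $S\le-C\log\pi$.

\underline{Upper bounds in terms of $S$.} Choose $k\le C\ell$ with $0.7^kd\le(m+1)/8$. By Lemma \ref{L3} and Markov's inequality, there is a deterministic $h$ with
$$\|h\|^2\le C\ell^{\,1+2H}S$$
that reaches all but fewer than $(m+1)/2$ of the indices. For $m=0$ this completes the proof of (i).

Put $\theta=C\sqrt\ell/x_*$, and let $A$ be the set of paths for which $Y_i\ge\theta$ holds for fewer than $(m+1)/2$ indices. This set is symmetric. For $C$ large, Lemma \ref{L1} and Markov's inequality give $\PP\{B\in A\}\ge1/2$. A path in $A+(1+\theta)h$ ruins every $i$ that is reached by $h$ and has $Y_i<\theta$, so it leaves at most $m$ survivors. By (G1),
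\begin{equation}\label{shift}
\PP\{\text{at most $m$ portfolios escape ruin}\}\ge\tfrac12\exp\big(-(1+\theta)^2\|h\|^2/2\big).
\end{equation}
Since $S\ge1$ and $\ell\ge\log2$, this proves (ii).

\underline{Comparison with $J$.} Take $m=0$, so that $A=\{Y_i<\theta\text{ for all }i\}$. Then \eqref{shift} holds for every $h$ that reaches all indices, which is the upper bound in (iii). Suppose next that $\theta<1$, $w\in A$ and $w+h$ ruins all portfolios. Then $h/(1-\theta)$ reaches every $i$, so $\|h\|\ge(1-\theta)\sqrt{2J}$. By (G2),
$$\pi\le\Psi\big((1-\theta)\sqrt{2J}\big)\le e^{-(1-\theta)^2J}.$$
\QED

\subsection{Proof of Theorem \ref{T3}}
Let $\cH$ be the Cameron--Martin space of one standard fractional Brownian motion on $[0,1]$, and let $|\cdot|_\infty$ be the supremum norm. Note that $|F|_\infty\le\|F\|$ for $F\in\cH$. Put
$$q=\frac2{1+2H}.$$
All families below are finite, and \emph{signs} are independent and uniform on $\{-1,1\}$.

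\begin{lem}\label{L4}
Let $\kappa,\varepsilon>0$.

(a) The ball $\{F\in\cH:\|F\|\le\kappa\}$ can be split into at most $\exp(C(\kappa/\varepsilon)^q)$ Borel sets of $|\cdot|_\infty$-diameter at most $\varepsilon$.

(b) If $\sum_j\|F_j\|^2\le\kappa^2$ and $\xi_j,\xi_j'$ are signs, then
$$\PP\Big\{\Big|\sum_j\frac{\xi_j-\xi_j'}2F_j\Big|_\infty\le\varepsilon\Big\}\ge\frac14\exp\big(-C(\kappa/\varepsilon)^q\big).$$
\end{lem}

\begin{lem}\label{L5}
There are $c_0,C_0>0$, depending only on $H$, with the following property. Let $K\ge1$ and $\eta=c_0K^{-q}$. Suppose that $F_j,G_j\in\cH$ satisfy
$$\sum_j\big(\|F_j\|^2+\|G_j\|^2\big)\le4K^2,\qquad \min\big(\|F_j\|^2,\|G_j\|^2\big)\le\eta\quad\text{for all }j.$$
If the $Z_j$ are independent, and $Z_j$ is chosen uniformly from the list $F_j,-F_j,G_j,-G_j$, then
$$\PP\Big\{\Big|\sum_jZ_j\Big|_\infty\le\frac18\Big\}\ge e^{-C_0K^q}.$$
\end{lem}

The reduction starts from \emph{label cover}. An instance consists of a bipartite multigraph $(V,E)$ without isolated vertices, a label set $[R]=\{1,\dots,R\}$, and a map $\varpi_e:[R]\to[R]$ for each edge $e=(v,w)$, where $v$ is the left endpoint. A labelling $(l_v)_{v\in V}$ satisfies $e$ if $\varpi_e(l_v)=l_w$. The \emph{value} is the largest fraction of edges that one labelling can satisfy. Let $n\ge\max(|E|,R)$ be the size of the instance, assumed large. Two published results are needed.
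\begin{itemize}
\item[(LC1)] For every fixed $\beta>0$ it is NP-hard to distinguish value $1$ from value at most $(\log n)^{-\beta}$. This is due to Dinur and Steurer \cite{DS}, building on \cite{MR}.
\item[(LC2)] For every $\varepsilon>0$ there is $R$ such that, with $R$ labels, it is NP-hard to distinguish value $1$ from value at most $\varepsilon$. This follows from the PCP theorem and Raz's parallel repetition theorem \cite{Raz}.
\end{itemize}

Fix an instance and $K\ge1$, and let $\eta=c_0K^{-q}$. For $f=(f_{v,l})\in\cH^{V\times[R]}$ and $e=(v,w)$ write
$$D_v=\sum_l\|f_{v,l}\|^2,\qquad O_e=\sum_l\|f_{v,l}\|^2\,\|f_{w,\varpi_e(l)}\|^2.$$
Call $f$ \emph{scattered at} $e$ if $D_v+D_w\le K^2$ and $O_e\le\eta^2/3$.

\underline{Step 1: random patterns.} A \emph{pattern} for $e=(v,w)$ is a vector $a\in\{0,\pm1\}^{V\times[R]}$ of the form
$$a_{v,l}=b_{\varpi_e(l)}\,\sigma_l,\qquad a_{w,j}=(1-b_j)\,\tau_j\qquad(l,j\in[R]),$$
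with all other entries zero, where $b_j\in\{0,1\}$ and $\sigma_l,\tau_j\in\{-1,1\}$. In a random pattern these variables are independent and uniform. If a labelling satisfies $e$ and $z_{v,l}=\mathbf 1\{l=l_v\}$, then exactly one term of $a\cdot z$ is non-zero. Thus
\begin{equation}\label{honest}
a\cdot z=\pm1\qquad\text{for every pattern $a$ of $e$}.
\end{equation}

On the other hand, if $f$ is scattered at $e$, then a random pattern satisfies
\begin{equation}\label{one}
\PP\{|a\cdot f|_\infty\le1/8\}\ge\tfrac13e^{-C_0K^q}.
\end{equation}
To see this, replace $\sigma_l$ by $\sigma_l\tau'_{\varpi_e(l)}$ with fresh signs $\tau_j'$, which does not change the law of $a$. Put
$$F_j=\sum_{l:\,\varpi_e(l)=j}\sigma_lf_{v,l},\qquad G_j=f_{w,j}.$$
Given $\sigma$, the function $a\cdot f$ is a sum $\sum_jZ_j$ as in Lemma \ref{L5}. Moreover,
$$\EE\sum_j\|F_j\|^2=D_v\le K^2,\qquad \EE\sum_{j:\,\|G_j\|^2>\eta}\|F_j\|^2\le\frac{O_e}\eta\le\frac\eta3.$$
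With probability at least $1/3$, the first sum is at most $3K^2$ and the second is at most $\eta$. The hypotheses of Lemma \ref{L5} then hold, and \eqref{one} follows.

\underline{Step 2: few patterns suffice.} Draw $M$ independent patterns for each edge, and let $\cA$ be the list of all of them. Consider the property
\begin{equation}\label{P}
\text{whenever $f$ is scattered at some edge, there is $a\in\cA$ with }|a\cdot f|_\infty\le3/8.
\end{equation}
Fix $e=(v,w)$. Only the $2R$ functions $f_{v,l},f_{w,l}$ matter, and each has norm at most $K$. Apply Lemma \ref{L4}(a) to each of them with $\varepsilon=1/(8R)$. This splits the possible $2R$-tuples into at most $\exp(CR(KR)^q)$ cells. Within a cell, $a\cdot f$ varies by at most $1/4$ in supremum norm, for every pattern $a$ of $e$. In each cell that contains a scattered tuple fix one such tuple, and apply \eqref{one} to it. It follows that \eqref{P} fails with probability at most
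$$|E|\exp\Big(CR(KR)^q-\tfrac13Me^{-C_0K^q}\Big).$$
For part (i) take
$$K=(\log n)^{1/q},\qquad\text{so that}\qquad K^2=(\log n)^{1+2H}.$$
With $M$ a suitable fixed power of $n$, property \eqref{P} then holds with probability at least $0.9$.

\underline{Step 3: from a cheap path to a labelling.} Let $\mu_v$ be the least integer power of $4$ that is at least $\deg(v)/|E|$. Then $\sum_v\mu_v\le8$. Assume \eqref{P}, and suppose that some $f$ satisfies
\begin{equation}\label{cheap}
\sum_v\mu_vD_v\le K^2/2\qquad\text{and}\qquad|a\cdot f|_\infty\ge1/2\quad\text{for all }a\in\cA.
\end{equation}
The average of $D_v+D_w$ over the edges is at most $K^2/2$, so at least half of the edges have $D_v+D_w\le K^2$. By \eqref{P}, $f$ is scattered at no edge. Hence these edges have $O_e>\eta^2/3$.

Give each vertex $v$, independently, the label $l$ with probability $\|f_{v,l}\|^2/D_v$, or any label if $D_v=0$. Each of the edges just found is satisfied with probability $O_e/(D_vD_w)\ge\eta^2/(3K^4)$. Therefore
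\begin{equation}\label{value}
\text{value}\ \ge\ \frac{\eta^2}{6K^4}=\frac{c_0^2}6K^{-4-2q}.
\end{equation}
For the above $K$ the right side is $(c_0^2/6)(\log n)^{-4-4H}$, which exceeds $(\log n)^{-9}$. So if the value is at most $(\log n)^{-9}$ and \eqref{P} holds, then no $f$ satisfies \eqref{cheap}.

\underline{Step 4: the portfolios.} Take independent standard fractional Brownian motions $B_{v,l}$ and $B'_{a,j}$. For $a\in\cA$ and $1\le j\le n^5$ put
$$W_{a,j}=n^{-2}\sum_{v,l}a_{v,l}\,\mu_v^{-1/2}B_{v,l}+s_aB'_{a,j}.$$
At time $1$ the first term has variance at most $2R|E|n^{-4}\le2n^{-2}$. Choose $s_a\in(0,1]$ so that $W_{a,j}$ is standard. The correlation matrix of these $d=|\cA|n^5$ processes is rational and non-singular, and its off-diagonal entries are at most $2n^{-2}$ in absolute value. It is computed from $\cA$ in polynomial time, and $n\le d\le n^C$. Let all capitals equal $1$, and fix $\psi\in\cH$ that takes both values $1$ and $-1$.

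Suppose that the value is $1$, and let $z$ be the indicator of a labelling that satisfies all edges. Take $h_{v,l}=n^2\mu_v^{1/2}z_{v,l}\psi$ and $h'_{a,j}=0$. By \eqref{honest} each portfolio follows $\psi$ or $-\psi$, and so it is reached. Hence
\begin{equation}\label{yes}
J\le4\|\psi\|^2n^4.
\end{equation}

Suppose instead that no $f$ satisfies \eqref{cheap}. Then
\begin{equation}\label{no}
J\ge K^2n^4/4.
\end{equation}
Indeed, let $(h,h')$ reach all portfolios and have squared norm at most $K^2n^4/2$. At most $2K^2n^4<n^5$ of the functions $h'_{a,j}$ have supremum norm above $1/2$. So for each $a$ there is $j$ with $|h'_{a,j}|_\infty\le1/2$. As portfolio $(a,j)$ is reached, the family $f_{v,l}=n^{-2}\mu_v^{-1/2}h_{v,l}$ has $|a\cdot f|_\infty\ge1/2$. Also $\sum_v\mu_vD_v\le n^{-4}\|h\|^2\le K^2/2$. Thus $f$ satisfies \eqref{cheap}, a contradiction.

\underline{Proof of (i).} The bounds \eqref{yes} and \eqref{no} differ by the factor
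$$\frac{K^2}{16\|\psi\|^2}\ge\frac{(\log d)^{1+2H}}C.$$
Repeating an algorithm and taking the median makes its error probability small. An approximation within a smaller factor would therefore decide the problem in (LC1), with $\beta=9$, in randomised polynomial time. The bound on the correlations holds because $d\le n^C$.

Multiplying all capitals and premiums by $u$ multiplies $J$ by $u^2$. For $u\ge C\sqrt{\log2d}$, Theorem \ref{T2}(iii) and $J\ge u^2/2$ show that $-\log\pi$ and $J$ agree up to a constant factor. This gives the claim for $-\log\pi$.

Finally let $H=1/2$. Write $J_1$ for the rate with $T=1$, $c_i=0$, $u_i=1$, and $J_\infty$ for the rate with $T=\infty$, $c_i=u_i=1$. Doubling a path gives $J_\infty\le4J_1$. Conversely, let $h$ reach all barriers $1+t$. Then $g(s)=(1-s)h(s/(1-s))$ reaches all levels $1$ on $[0,1)$, and
$$\int_0^1|g'|^2\,ds=\int_0^\infty\Big|h'(t)-\frac{h(t)}{1+t}\Big|^2dt\le\|h\|^2,$$
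because the last integrand equals $|h'|^2-\big(|h|^2/(1+t)\big)'$. Hence $J_1\le J_\infty\le4J_1$. Together with Theorem \ref{T2}(iii), this transfers both claims to the infinite horizon.

\underline{Proof of (ii).} Let $K$ be an arbitrarily large constant, and use (LC2) with $\varepsilon$ smaller than the right side of \eqref{value}. Now $R$ is constant, so $\cA$ can be taken to contain all patterns of all edges. Then \eqref{P} follows directly from \eqref{one}, and Steps 3 and 4 give a deterministic reduction with gap $K^2/(16\|\psi\|^2)$.

\underline{Proof of (iii).} Let the $\nu_i$ be the vectors $a/|a|$ with $a\in\{0,\pm1\}^r$ and $|a|^2\ge r/4$, and let $u_i=1$. Then $2^r\le d\le3^r$. Taking $\varphi_i=\nu_i$ and $X$ the identity gives $S\le r$.

Let $h$ reach all indices, and take $a=(\xi-\xi')/2$ for vectors of signs $\xi,\xi'$. If $|a|^2\ge r/4$, then $|a\cdot h|_\infty\ge\sqrt r/2$. By Lemma \ref{L4}(b) with $\varepsilon=\sqrt r/4$ and Hoeffding's inequality,
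$$\tfrac14\exp\big(-C(\|h\|/\sqrt r)^q\big)\le\PP\{|a|^2<r/4\}\le e^{-r/8}.$$
For large $r$ this gives $\|h\|^2\ge r\cdot r^{1+2H}/C$, which proves (iii). \QED

\subsection{Proof of Corollary \ref{K1}}
Let the hyperplanes be $\{\nu_i\cdot y=b_i\}$ and let $L$ be the optimal length. Solve the convex program
$$\min\big\{\tr X:\ y_0\in\R^r,\ X\succeq0,\ \nu_i^\top X\nu_i\ge(b_i-\nu_i\cdot y_0)^2\text{ for all }i\big\}.$$
Its value is at most $L^2$. Indeed, if $f$ is an optimal tour run at constant speed on $[0,1]$, then $y_0=f(0)$ and $X=\int_0^1f'f'^\top$ are feasible, by the Cauchy--Schwarz inequality. Draw $k=\lceil3\log4d\rceil$ independent vectors $y_j\sim N(0,X)$ and run through the segments $[y_0-2y_j,\,y_0+2y_j]$, returning to $y_0$ each time. All hyperplanes are met with probability at least $3/4$, and the expected length is at most $8k\sqrt{\tr X}$. This gives the algorithm.

For the lower bound use Steps 1--3 with $H=1/2$, so that $K=\log n$. Consider the rational hyperplanes
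$$\Big\{y:\ \sum_{v,l}a_{v,l}\,\mu_v^{-1/2}y_{v,l}=1\Big\},\qquad\Big\{y:\ \sum_{v,l}a_{v,l}\,\mu_v^{-1/2}y_{v,l}=-1\Big\},\qquad a\in\cA.$$
If the value is $1$, the segment between the points $\pm(\mu_v^{1/2}z_{v,l})$ meets all of them by \eqref{honest}, so $L\le4\sqrt8$. Conversely, run an optimal tour at constant speed on $[0,1]$ and translate it to a path $h$ that starts at the origin. Then $f_{v,l}=\mu_v^{-1/2}h_{v,l}$ has $\sum_v\mu_vD_v=L^2$. For each $a\in\cA$ the range of $a\cdot f$ has length at least $2$, so $|a\cdot f|_\infty\ge1$. If the value is at most $(\log n)^{-9}$ and \eqref{P} holds, Step 3 gives $L^2>K^2/2$. The number of hyperplanes is polynomial in $n$, and the claim follows from (LC1). \QED

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{L1}}
In setting (F), $x_iY_i$ is the supremum of $|W_i|$ on $[0,1]$. The claims follow from the Borell--TIS inequality and the positivity of small ball probabilities.

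In setting (B) we first note that
\begin{equation}\label{barrier}
u_i+c_it\ge\frac{x_i\sqrt{t_i}}4\Big(1+\frac t{t_i}\Big),\qquad0\le t\le T.
\end{equation}
For $t\le t_i$ this holds because $x_i\sqrt{t_i}=u_i+c_it_i\le2u_i$. For $t>t_i$ we have $t_i=u_i/c_i$, and the right side equals $(u_i+c_it)/2$. By scaling, $x_iY_i$ is therefore stochastically smaller than $4\sup_{s\ge0}|W_1(s)|/(1+s)$. The last supremum is distributed as the supremum norm of a Brownian bridge. It exceeds $y$ with probability at most $2e^{-2y^2}$, and it is at most $1/8$ with positive probability. \QED

\subsection{Proof of Lemma \ref{L2}}
In setting (F) take $\varphi_i=\nu_i\in\R^r$, and let $X_h$ be the Gram matrix in $\cH$ of the $r$ coordinates of $h$. Then $\tr X_h=\|h\|^2$ and $\nu_i^\top X_h\nu_i=\|\nu_i\cdot h\|^2\ge N_i(h)^2$.

In setting (B) put $e_\rho(t)=\min(t,\rho)/\sqrt\rho$ and $\varphi_i=\nu_ie_{t_i}\in\HH$. These vectors have Gram matrix $\Gamma$, and $\langle\varphi_i,g\rangle=\nu_i\cdot g(t_i)/\sqrt{t_i}$ for $g\in\HH$. The Cauchy--Schwarz inequality gives
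\begin{equation}\label{CS}
(\nu_i\cdot h(t))^2\le2\sqrt t\int_0^t\sqrt s\,(\nu_i\cdot h'(s))^2\,ds.
\end{equation}
By \eqref{barrier}, $x_i^2t/(u_i+c_it)^2\le16\min(t/t_i,t_i/t)$. Furthermore
$$\sup_{t\ge s}\ \min\Big(\frac t{t_i},\frac{t_i}t\Big)\sqrt{\frac st}=\frac{t_i\sqrt s}{\max(s,t_i)^{3/2}}=:k_i(s).$$
Hence
$$N_i(h)^2\le32\int_0^\infty k_i(s)\,(\nu_i\cdot h'(s))^2\,ds.$$
For $g\in\HH$ let $g\otimes g$ be the operator $\langle g,\cdot\rangle g$, and define
$$X_h=\int_0^\infty\!\!\int_s^\infty\big(h'(s)e_\rho\big)\otimes\big(h'(s)e_\rho\big)\,\frac{\sqrt s}{\rho^{3/2}}\,d\rho\,ds.$$
Each $e_\rho$ has norm one, so $\tr X_h=2\|h\|^2$. For $\rho\ge t_i$ we have $\langle\varphi_i,h'(s)e_\rho\rangle^2=(\nu_i\cdot h'(s))^2\,t_i/\rho$. Keeping only $\rho\ge\max(s,t_i)$ in the integral, we obtain
$$\langle\varphi_i,X_h\varphi_i\rangle\ge\frac23\int_0^\infty k_i(s)\,(\nu_i\cdot h'(s))^2\,ds\ge\frac{N_i(h)^2}{48}.$$
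\QED

\subsection{Proof of Lemma \ref{L3}}
Use the vectors $\varphi_i$ of the previous proof and an optimal $X$ of finite rank in \eqref{S}. Recall that $\Psi(1/2)>0.3$.

\underline{Setting (F).} Let $y_1,\dots,y_k$ be independent $N(0,X)$ vectors, and let $h$ be the path of least norm with $h(j/k)=2y_j$ for $j\le k$. For each $i$, the events $\{2\nu_i\cdot y_j\ge u_i\}$ are independent and have probability at least $\Psi(1/2)$. So $h$ reaches $i$ with probability at least $1-0.7^k$.

We have $\|h\|^2\le4\sum_j|y_j|^2/\lambda_k$, where $\lambda_k$ is the least eigenvalue of the covariance matrix of $(B_1(j/k))_{j\le k}$. The spectral representation of fractional Brownian motion gives, for real $\alpha_j$,
$$\operatorname{Var}\sum_{j=1}^k\alpha_jB_1(j)\ge\frac1C\int_0^{2\pi}\Big|\sum_{j=1}^k\alpha_j\big(e^{\sqrt{-1}\,j\omega}-1\big)\Big|^2d\omega\ge\frac1C\sum_{j=1}^k\alpha_j^2.$$
By self-similarity $\lambda_k\ge k^{-2H}/C$, so $\EE\|h\|^2\le Ck^{1+2H}S$.

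\underline{Setting (B).} Let $g$ be a centred Gaussian element of $\HH$ with covariance $X$. For $j\in\mathbb Z$ let $I_j=\{i:2^j\le t_i<2^{j+1}\}$, and define the $r\times r$ matrix
$$P_j=2\cdot2^{(j+1)/2}\int_0^{2^{j+1}}\sqrt s\;\EE\big[g'(s)g'(s)^\top\big]\,ds.$$
By \eqref{CS}, for $i\in I_j$,
$$\nu_i^\top P_j\nu_i\ge\EE(\nu_i\cdot g(t_i))^2=t_i\langle\varphi_i,X\varphi_i\rangle\ge(u_i+c_it_i)^2.$$
Summing a geometric series under the integral gives $\sum_j2^{-j}\tr P_j\le14\,\EE\|g\|^2=14S$.

For each $j$ with $I_j\ne\emptyset$ draw independent $N(0,P_j)$ vectors $y_{j,1},\dots,y_{j,k}$. On $[2^{j-1},2^j]$ let $h$ interpolate linearly through the points $0,2y_{j,1},\dots,2y_{j,k},0$ at equally spaced times. Let $h$ vanish elsewhere. Then
$$\EE\|h\|^2\le16k(k+1)\sum_j2^{-j}\tr P_j\le Ck^2S.$$
For $i\in I_j$ the interval $[2^{j-1},2^j]$ lies in $[0,t_i]$, where the barrier is at most $u_i+c_it_i$. Each of the $k$ independent points exceeds this level in direction $\nu_i$ with probability at least $\Psi(1/2)$. \QED

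\subsection{Proof of Lemma \ref{L4}}
(a) This is the easy direction of the correspondence in \cite{KL}. We use the small ball estimate
$$\PP\{|B_1|_\infty\le\rho\}\ge\exp(-C\rho^{-1/H}),\qquad\rho>0,$$
see \cite{LS}. Let $F^1,\dots,F^N$ lie in the ball and have pairwise supremum distances larger than $\varepsilon/2$. For $\lambda>0$ the events $\{|B_1-\lambda F^i|_\infty\le\lambda\varepsilon/4\}$ are disjoint. By (G1),
$$1\ge N\exp\big(-\lambda^2\kappa^2/2-C(\lambda\varepsilon)^{-1/H}\big).$$
The choice $\lambda=\kappa^{-1}(\kappa/\varepsilon)^{q/2}$ gives $N\le\exp(C(\kappa/\varepsilon)^q)$. For a maximal such family, the balls of radius $\varepsilon/2$ around the $F^i$ form a cover.

(b) The function $F=\sum_j\xi_jF_j$ has $\EE\|F\|^2\le\kappa^2$, so $\|F\|\le\sqrt2\kappa$ with probability at least $1/2$. By (a), split this ball into $N\le\exp(C(\kappa/\varepsilon)^q)$ sets of diameter at most $2\varepsilon$. By the Cauchy--Schwarz inequality, $F$ and its independent copy $\sum_j\xi_j'F_j$ fall into the same set with probability at least $1/(4N)$. \QED

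\subsection{Proof of Lemma \ref{L5}}
By symmetry we may assume $\|G_j\|^2\le\eta$ for all $j$. For $s\ge1$ put
$$\kappa_s^2=4K^2(3/4)^{s-1},\qquad\varepsilon_s=\varepsilon_*(3/4)^{s/4},$$
where $\varepsilon_*$ is chosen so that $\sum_{s\ge1}\varepsilon_s=1/24$. Let $s_0$ be the first $s$ with $\kappa_s\le1/48$. Then $s_0\le C\log2K\le CK^q$.

Generate the $Z_j$ in rounds, with fresh signs in each round.
\begin{itemize}
\item In round $0$ draw $\xi_j,\xi_j'$ for all $j$. Set $Z_j=\xi_jF_j$ if $\xi_j\ne\xi_j'$, and let $U_1$ be the set of the remaining indices.
\item In round $s$, $1\le s<s_0$, draw $\xi_j,\xi_j'$ for $j\in U_s$. Set $Z_j=\xi_jG_j$ if $\xi_j\ne\xi_j'$, and let $U_{s+1}$ be the set of the remaining indices.
\item In round $s_0$ set $Z_j=\xi_jG_j$ for all $j\in U_{s_0}$.
\end{itemize}
The resulting $Z_j$ are independent and have the required law. Let $T_s$ be the sum of those fixed in round $s$, and let $Q_s=\sum_{j\in U_s}\|G_j\|^2$.

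By Lemma \ref{L4}(b), $|T_0|_\infty\le1/24$ with probability at least $\frac14e^{-CK^q}$. Also $Q_1\le\kappa_1^2$ always.

Let $1\le s<s_0$ and condition on the earlier rounds, assuming $Q_s\le\kappa_s^2$. We have $T_s=\sum_{j\in U_s}\frac12(\xi_j-\xi_j')G_j$, so Lemma \ref{L4}(b) gives
$$\PP\{|T_s|_\infty\le\varepsilon_s\}\ge\tfrac14\exp\big(-C_1K^q(3/4)^{qs/4}\big)$$
with a constant $C_1$ that does not depend on $c_0$. Each index of $U_s$ passes to $U_{s+1}$ independently with probability $1/2$, and $\sum_{j\in U_s}\|G_j\|^4\le\eta\kappa_s^2$. Hoeffding's inequality and $\kappa_s>1/48$ give
$$\PP\{Q_{s+1}>\kappa_{s+1}^2\}\le\exp\Big(-\frac{\kappa_s^2}{8\eta}\Big)\le\exp\Big(-\frac{K^q}{8\cdot48^2\,c_0}\Big).$$
Choose $c_0$ so small that the right side is at most $\frac18e^{-C_1K^q}$ for all $K\ge1$. Then both $|T_s|_\infty\le\varepsilon_s$ and $Q_{s+1}\le\kappa_{s+1}^2$ hold with conditional probability at least
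$$\tfrac18\exp\big(-C_1K^q(3/4)^{qs/4}\big).$$

In the last round, if $Q_{s_0}\le\kappa_{s_0}^2$, Markov's inequality gives $|T_{s_0}|_\infty\le\|T_{s_0}\|\le2\kappa_{s_0}\le1/24$ with conditional probability at least $3/4$.

When all these events occur, $|\sum_jZ_j|_\infty\le3/24=1/8$. Their joint probability is at least
$$8^{-s_0-1}\exp\Big(-CK^q-C_1K^q\sum_{s\ge1}(3/4)^{qs/4}\Big)\ge e^{-C_0K^q}.$$
\QED

\end{document}
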